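\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\def\prg#1{\par\medskip\noindent{\bf #1}}
\def\inn{\mathbin{\lrcorner}}
\def\Lie{\mathcal{L}}   \def\pd{\partial}    \def\hd{{}^\star}
\def\vth{\vartheta}     \def\vphi{\varphi}   \def\om{\omega}
\def\eps{\epsilon}      \def\ve{\varepsilon} \def\s{\sigma}
\def\G{\Gamma}          \def\nn{\nonumber}

\title{Extremal black hole entropy in Poincar\'e gauge theory\\
with an arbitrary Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the near horizon Virasoro charges of rotating extremal black holes in Poincar\'e gauge theory, for an arbitrary covariant Lagrangian, in any dimension $D\ge4$, and for any torsion that shares the $SO(2,1)$ symmetry of the metric. The charges are exactly integrable. The field equation of the Lorentz connection reduces the central charge to the gravitational entropy and one further term, supported on the axis where the Virasoro vector fields are singular. This term reproduces both the four- and the five-dimensional discrepancy between the Cardy and Wald entropies found by Liu and L\"u. We give a single improvement of the boundary term, the same for all Lagrangians, with which the two entropies coincide. As an application, we obtain the conformal entropy of extremal Kerr-AdS black holes with dynamical torsion.
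\end{abstract}

\section{Introduction}

In Poincar\'e gauge theory (PG), the entropy of a stationary black hole can be read off from the horizon boundary term of the canonical generator, $T\delta S=\delta\G_H$ \cite{bc}. This extends Wald's construction \cite{wald} to spacetimes with torsion. At zero temperature the relation says nothing about $S$. One then turns to the Kerr/CFT approach \cite{guica}, where the central charge of a near horizon Virasoro algebra is inserted into Cardy's formula.

Cvetkovi\'c and Rakonjac \cite{cr1} brought this approach to PG. They treated extremal Kerr in two limits, one with vanishing torsion and one with vanishing curvature, and left the generic case open. Later they constructed a near horizon Kerr-AdS geometry with torsion \cite{cr2}. They also found that the torsion of the older Kerr-AdS solution \cite{baekler} diverges in the near horizon limit, which prevented them from applying the method to it.

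The general picture is unsettled even without torsion. The Cardy and gravitational entropies agree in Einstein gravity coupled to scalars and Abelian vectors \cite{cmn}, but a Gauss-Bonnet term spoils the agreement \cite{kk}. Azeyanagi et al.\ \cite{acott} argued that a suitable symplectic structure restores it for all purely metric Lagrangians in four dimensions, using the $t$--$\vphi$ reflection symmetry of the background. Liu and L\"u \cite{liulu} then showed that a total derivative dropped in \cite{acott} contributes at the poles of the horizon. They also found a discrepancy on a homogeneous five-dimensional horizon, chosen so as to avoid such pole terms, and concluded that the problem was unresolved.

Here we determine the central charge for all covariant PG Lagrangians at once, with matter, in any dimension and with no reflection symmetry. For the canonical boundary term used in \cite{bc,cr1}, we prove that
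\begin{equation}\label{main0}
c_0=-\frac{6k}{\pi}\,(S-S_Z)\,.
\end{equation}
In this formula $k$ is the rotation parameter of the near horizon metric, $S$ is the gravitational entropy, and $S_Z$ is an explicit integral supported on the axis $Z$ where the angle $\vphi$ is undefined. Thus the canonical term does not give the entropy in general: it contains an axis contribution, and its overall sign is opposite to the one reported in \cite{cr1}. Both discrepancies of \cite{liulu} turn out to equal $S_Z$. We then use the two standard ambiguities of a boundary term to construct an improved one, for which
\begin{equation}\label{main}
c=\frac{6k}{\pi}\,S\,,\qquad T_L=\frac1{2\pi k}\,,\qquad \frac{\pi^2}{3}\,c\,T_L=S\,.
\end{equation}
The improvement has the same form in every theory and leaves the charges of exact symmetries unchanged.

Several ingredients are borrowed. The use of a diffeomorphism orbit as an exact near horizon phase space is due to Comp\`ere et al.\ \cite{chss}, who treated vacuum general relativity (GR) with different vector fields. Ghosh \cite{ghosh} observed that first order GR needs a boundary symplectic term to reproduce the Kerr/CFT entropy. Our corner term generalizes the one introduced for tetrad GR by De Paoli and Speziale \cite{dps}.

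Section 2 describes the theories and backgrounds and derives the temperature $T_L$. Section 3 introduces the phase space. Equations (\ref{main0}) and (\ref{main}) are proved in sections 4 and 5 and applied in section 6. Section 7 discusses their scope, and three appendices hold the longer calculations.

We follow the conventions of \cite{cr1}. The tetrad is $\vth^i$, its dual frame is $e_i$, the Lorentz connection is $\om^{ij}$, and $\eta_{ij}=(1,-1,\dots,-1)$. Lorentz indices are split into $A,B=0,1$ and $a,b=2,\dots,D-1$. Wedge products are implicit, $\inn$ is the interior product and $\Lie_\xi$ is the ordinary Lie derivative. The horizon section $S_H$ is oriented by $\vth^2\cdots\vth^{D-1}$.

\section{Tetrad formulation of near horizon geometries with torsion}

In this section we specify the theories and backgrounds to which our results apply, and derive the first law that these backgrounds satisfy.

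\subsection{Lagrangian and boundary term}

Let $L=L(\vth^i,T^i,R^{ij},\Psi,\nabla\Psi)$ be any $D$-form Lagrangian that is covariant under diffeomorphisms and invariant under local Lorentz transformations. Here $\Psi$ is a collection of tensor-valued forms. We do not assume that $L$ is polynomial or parity even. Since $\Psi$ may contain multipliers and auxiliary fields, this class includes Riemannian theories, teleparallel theories, and theories with higher covariant derivatives of the field strengths.

The covariant momenta are $H_i=\pd L/\pd T^i$, $H_{ij}=\pd L/\pd R^{ij}$ and $P=\pd L/\pd\nabla\Psi$. We write
\[
\Phi=(\vth^i,\om^{ij},\Psi)\,,\qquad \Pi=(H_i,H_{ij},P)\,,\qquad
\Phi\cdot\Pi=\vth^iH_i+\tfrac12\om^{ij}H_{ij}+\Psi P\,.
\]
The form degree of a component of $\Phi$ is denoted by $p$, and signs $(-1)^p$ are understood to stand inside the sum. The symplectic potential is $\Theta(\delta)=\delta\Phi\cdot\Pi$, the Noether charge is $Q(\xi)=(\xi\inn\Phi)\cdot\Pi$, and the canonical boundary term \cite{nester,bc} is
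\begin{equation}\label{B}
\delta B(\xi)=\delta Q(\xi)-\xi\inn\Theta(\delta)
=(\xi\inn\Phi)\cdot\delta\Pi-(-1)^p\,\delta\Phi\cdot(\xi\inn\Pi)\,.
\end{equation}
On shell we have $\Theta(\Lie_\xi)-\xi\inn L=dQ(\xi)$. Varying this relation among solutions gives
\begin{equation}\label{dB}
d\,\delta B(\xi)=\delta\big(\Theta(\Lie_\xi)\big)-\Lie_\xi\Theta(\delta)\,.
\end{equation}
The right-hand side is the symplectic current, and it vanishes if $\Lie_\xi\Phi=0$.

We shall need only one field equation explicitly. Take $\delta\om=\chi\lambda$, where $\chi$ is a 1-form and $\lambda$ is a constant Lorentz generator. Then $\delta L=\chi\,(\lambda\Phi)\cdot\Pi+\frac12d\chi\,\lambda^{ij}H_{ij}$, where $\lambda$ acts on each field in its own representation and $\lambda\om:=[\lambda,\om]$. The field equation of the connection is therefore
\begin{equation}\label{gauss}
d\big(\tfrac12\lambda^{ij}H_{ij}\big)+(\lambda\Phi)\cdot\Pi=0\,.
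\end{equation}

\subsection{Near horizon geometry}

\prg{Tetrads.} Let $S_H$ be a compact Riemannian manifold without boundary, with commuting $2\pi$-periodic Killing vectors $m_I$. Put $K=k^Im_I$ with constant $k^I$, and
\[
\s^0=r\,dt\,,\qquad \s^1=\frac{dr}{r}\,,\qquad d\s^0=-\s^0\s^1\,.
\]
To any $m_I$-invariant form $u$ on $S_H$ we assign a form $\hat u$ on spacetime:
\begin{equation}\label{hat}
\hat u:=u-\s^0(K\inn u)\,,\qquad d\hat u=\widehat{du}+\s^0\s^1(K\inn u)\,.
\end{equation}
The second relation follows from $\Lie_Ku=0$. The standard near horizon metric \cite{klr} has the tetrad
\begin{equation}\label{tetrad}
\vth^A=\rho\,\s^A\,,\qquad \vth^a=\widehat{n^a}\,,
\end{equation}
where $\rho>0$ is an invariant function and $n^a$ is a local invariant orthonormal coframe on $S_H$. In four dimensions $K=k\pd_\vphi$ and $\vth^3=b(\theta)(d\vphi-kr\,dt)$. The extremal Kerr tetrad of \cite{cr1} has $k=1$ and $r=1/y$.

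\prg{Symmetries.} The metric has the Killing vectors $m_I$ and the $SO(2,1)$ generators
\[
\pd_t\,,\qquad t\pd_t-r\pd_r\,,\qquad
\zeta=\tfrac12\big(t^2+r^{-2}\big)\pd_t-tr\pd_r+r^{-1}K\,.
\]
By a \emph{background} we mean a solution with the tetrad (\ref{tetrad}) whose metric, torsion, matter fields and momenta are smooth tensors on all of $S_H$ and are invariant under these vectors. In four dimensions this allows eight arbitrary functions of $\theta$ in the torsion \cite{cr2}.

All generators except $\zeta$ preserve the tetrad, and hence $\Phi$ and $\Pi$. For such a generator $\xi$, the identity $(\xi\inn\om^i{}_j)\vth^j=\nabla\xi^i+\xi\inn T^i$ shows that $\xi\inn\om^{ij}$ is a smooth tensor, even where the frame is singular. For $\zeta$ one finds
\[
\Lie_\zeta\s^0=-\s^1/r\,,\qquad \Lie_\zeta\s^1=-\s^0/r\,,\qquad \Lie_\zeta\hat u=0\,.
\]
Thus $\zeta$ acts on all fields as the local boost $-\beta/r$, where $\beta^0{}_1=\beta^1{}_0=1$, so that $\frac12\beta^{ij}H_{ij}=-H_{01}$. Let us expand
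\begin{equation}\label{expand}
\Phi=\Phi^\circ+\hat u+\s^A\hat u_A+\s^0\s^1\hat u_{01}\,,\qquad
\Pi=\hat v+\s^A\hat v_A+\s^0\s^1\hat v_{01}\,.
\end{equation}
Here $\Phi^\circ=\beta\s^0$ for the connection and $\Phi^\circ=0$ for the other fields. This term accounts for the inhomogeneous part of the transformation of $\om$. Invariance under $\zeta$ then becomes the algebraic condition
\begin{equation}\label{boost}
\beta u=\beta u_{01}=0\,,\qquad \beta u_0=u_1\,,\qquad \beta u_1=u_0\,,
\end{equation}
and likewise for $v$. In particular, since $H_{01}$ is inert under $\beta$,
\begin{equation}\label{H01}
H_{01}=\hat h+\s^0\s^1\hat g\,,
\end{equation}
where $h$ is a smooth $(D-2)$-form and $g$ is a smooth $(D-4)$-form on $S_H$.

\subsection{Entropy, angular momenta and the first law}

The gravitational entropy and the angular momenta are
\begin{equation}\label{SJ}
S=-2\pi\oint_{S_H}H_{01}=-2\pi\oint_{S_H}h\,,\qquad J_I=\oint_{S_H}Q(m_I)\,.
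\end{equation}
The first expression is Wald's entropy in first order form \cite{wald,jm}. In GR we have $H_{01}=-2a_0\vth^2\cdots\vth^{D-1}$ with $16\pi a_0=1$, so $S$ is a quarter of the area.

Consider a smooth family of backgrounds. We choose the frames so that $\delta n^a$ is a symmetric, and hence smooth, tensor. By (\ref{dB}), the smooth form $\delta B(\pd_t)$ is closed, so its integral over a surface of constant $t$ and $r$ does not depend on $r$.

Now write $\pd_t=r(\rho e_0-K)$ and note that (\ref{B}) is algebraic in $\xi$. The vectors $m_I$ are tangent to the surface, so $\oint\delta B(m_I)=\delta J_I$. On the same surface,
\[
\delta B(\rho e_0)=-\delta h+u_0\cdot\delta v-(-1)^p\,\delta u\cdot v_0\,.
\]
The last two terms vanish. Indeed, $u_0=\beta u_1$ and $v_0=\beta v_1$, the pairing is Lorentz invariant, and $\beta$ annihilates $\delta u$ and $\delta v$. Hence $\oint\delta B(\pd_t)=r\,(\delta S/2\pi-k^I\delta J_I)$, which is independent of $r$ only if
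\begin{equation}\label{first}
\delta S=2\pi k^I\delta J_I\,.
\end{equation}
This extends to PG a relation known in metric theories \cite{acott,hss}. From now on we single out one rotation $m=m_1$, with $k=k^1\ne0$ and $J=J_1$. The temperature conjugate to $J$ is
\begin{equation}\label{TL}
T_L=\frac1{2\pi k}\,.
\end{equation}

\section{Asymptotic symmetry and phase space}

In this section we introduce the Virasoro vector fields and the family of solutions that they generate.

\prg{The axis.} Let $\vphi$ be an angle with $m(\vphi)=1$ and $m_I(\vphi)=0$ for $I\ne1$, so that $K(\vphi)=k$. It is defined outside an invariant closed submanifold $Z\subset S_H$ of codimension two, which we call the axis. Near $Z$ the form $d\vphi$ grows as the inverse distance, and is therefore integrable. Integrals containing $\vphi$ are taken over $S_H\setminus Z$.

On a sphere, $Z$ is never empty, because a sphere carries no nowhere vanishing closed 1-form. For $S^2$ it consists of the two poles. For $S^3$ it can be taken to be a circle, and it is present even when $m$ is the Hopf vector, which has no zeros.

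\prg{Asymptotic symmetry.} The Kerr/CFT vector fields \cite{guica,cr1} are
\begin{equation}\label{xi}
\xi_\eps=\eps(\vphi)\,m+\eps'(\vphi)\,X\,,\qquad X:=-r\pd_r\,,\qquad
[\xi_\eps,\xi_\eta]=\xi_{\eps\eta'-\eta\eps'}\,.
\end{equation}
They generate the maps $f_F:\ \vphi\mapsto F(\vphi),\ r\mapsto r/F'(\vphi)$, where $F$ is an orientation preserving diffeomorphism of the circle. Our phase space is the orbit $\Phi_F=f_F^*\Phi$ of a background. Its tangent vectors are $\delta_\eta\Phi_F=\Lie_{\xi_\eta}\Phi_F$, corresponding to $\delta F=F'\eta$. For extremal Kerr, these fields have the asymptotic form prescribed in \cite{cr1}.

\prg{Reduction to the background.} We integrate charges over a surface of constant $t$ and $r$. All the boundary terms considered below are covariant under diffeomorphisms. An integral evaluated at $\Phi_F$ with parameters $\eps,\eta$ therefore equals the same integral evaluated on the background, over the image surface $r=e^{s(\vphi)}$, with the transported parameters
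\begin{equation}\label{tilde}
\tilde\eps\circ F=F'\eps\,,\qquad \tilde\eta\circ F=F'\eta\,.
\end{equation}
It thus suffices to work on the background, provided that we allow an arbitrary function $s(\vphi)$.

These surfaces lie in the slice $\Sigma=\{t={\rm const}\}$, to which $m$ and $X$ are tangent. The pull-backs of the background fields to $\Sigma$ are invariant under both vectors. For any form $w$ on $\Sigma$ with this invariance,
\begin{equation}\label{lie}
\Lie_{\xi_\eta}w=d\vphi\;(\eta'm+\eta''X)\inn w\,.
\end{equation}
We shall also use two properties of an integrable $m$-invariant top form $\nu$ on $S_H\setminus Z$:
\begin{equation}\label{avg}
d\vphi\,(U\inn\nu)=U(\vphi)\,\nu\,,\qquad
\oint f(\vphi)\,\nu=\frac1{2\pi}\int_0^{2\pi}\!f\,d\vphi\;\oint\nu\,.
\end{equation}
The first holds for any tangent vector $U$, since $d\vphi\,\nu=0$. The second follows by averaging over the flow of $m$.

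\section{Canonical boundary term}

We now evaluate the boundary term (\ref{B}) on the phase space of section 3.

\subsection{Conserved charges}

Define the symmetric bilinear expression
\[
W(U,V):=\tfrac12(-1)^{p-1}\big[(U\inn\Phi)\cdot(V\inn\Pi)+(V\inn\Phi)\cdot(U\inn\Pi)\big]\,.
\]
Inserting (\ref{lie}) into (\ref{B}), we obtain on $\Sigma$
\begin{equation}\label{BW}
\delta_\eta B(\xi_\eps)=2\,d\vphi\,\big[\eps\eta'\,W(m,m)+(\eps\eta')'\,W(m,X)+\eps'\eta''\,W(X,X)\big]\,.
\end{equation}
On the surface $r=e^{s(\vphi)}$ we have $\s^1=s'd\vphi$, so the overall factor $d\vphi$ removes all dependence on $s$. Each $W$ is bounded, so the integrals converge. By (\ref{avg}), the middle term integrates to zero. In the first term $W(m,m)=m\inn Q(m)$, which gives $\oint d\vphi\,W(m,m)=J$. At an arbitrary point $\Phi_F$ of the phase space, we therefore have
\begin{equation}\label{dG}
\delta_\eta\G(\eps):=\oint\delta_\eta B(\xi_\eps)
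=\frac{J}{\pi}\int_0^{2\pi}\!\tilde\eps\,\tilde\eta'\,d\vphi
+\frac{c_0}{24\pi}\int_0^{2\pi}\!\tilde\eps'\,\tilde\eta''\,d\vphi\,,
\end{equation}
where
\begin{equation}\label{c0W}
c_0:=24\oint d\vphi\,W(X,X)\,.
\end{equation}

This variational equation can be integrated. Let $\{F,\vphi\}=F'''/F'-\frac32(F''/F')^2$ be the Schwarzian derivative. Under $\delta F=\tilde\eta\circ F$ we have $\delta(F'^2)=2F'^2\,\tilde\eta'\circ F$ and $\delta\{F,\vphi\}=F'^2\,\tilde\eta'''\circ F$. Hence (\ref{dG}) is the variation of
\begin{equation}\label{charge}
\G(\eps)=\frac1{2\pi}\int_0^{2\pi}\!\eps\,\Big[JF'^2-\frac{c_0}{12}\{F,\vphi\}\Big]d\vphi\,.
\end{equation}
The charges are finite, exactly integrable, and independent of $t$ and $r$.

Their algebra is given by $\{\G(\eps),\G(\eta)\}=\delta_\eta\G(\eps)$ \cite{brown}. The square bracket in (\ref{charge}), call it $\mathcal T$, varies as $\delta_\eta\mathcal T=\eta\mathcal T'+2\eta'\mathcal T-\frac{c_0}{12}\eta'''$. It follows that
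\begin{equation}\label{algebra}
\{\G(\eps),\G(\eta)\}=\G(\eps\eta'-\eta\eps')
+\frac{c_0}{48\pi}\int_0^{2\pi}(\eps'\eta''-\eta'\eps'')\,d\vphi\,.
\end{equation}
For the modes $L_n=\G(e^{in\vphi})$ this reads
\begin{equation}\label{vir}
\{L_n,L_l\}=-i(n-l)L_{n+l}-\frac{c_0}{12}\,in^3\delta_{n,-l}\,,
\end{equation}
with $L_0=J$ on the background. Thus $c_0$ is the central charge in the normalization of \cite{cr1}.

\subsection{Central charge}

As it stands, (\ref{c0W}) involves the torsion momentum, the mixed components of $H_{ij}$, the contorsion and the matter fields. All of them can be eliminated. For $\lambda=\beta$, the field equation (\ref{gauss}) is
\begin{equation}\label{gaussb}
dH_{01}=(\beta\Phi)\cdot\Pi\,.
\end{equation}
By (\ref{hat}) and (\ref{H01}), its left-hand side equals $\s^0\s^1(K\inn h+dg)$. On the right-hand side, (\ref{boost}) gives $\beta\Phi=\s^0\hat u_1+\s^1\hat u_0$. The coefficient of $\s^0\s^1$ there is
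\[
(-1)^{p-1}\,(u_1\cdot v_1-u_0\cdot v_0)\,.
\]
The two terms contribute equally, because invariance of the pairing implies
\[
0=(\beta u_0)\cdot v_1+u_0\cdot(\beta v_1)=u_1\cdot v_1+u_0\cdot v_0\,.
\]
On $\Sigma$ we also have $X\inn\Phi=-u_1$ and $X\inn\Pi=-v_1$, so $W(X,X)=(-1)^{p-1}u_1\cdot v_1$. Equation (\ref{gaussb}) thus yields the pointwise identity
\begin{equation}\label{key}
2\,W(X,X)=K\inn h+dg\,.
\end{equation}
Multiplying by $d\vphi$, and using (\ref{avg}) and (\ref{SJ}), we arrive at
\begin{equation}\label{c0}
c_0=-\frac{6k}{\pi}\,(S-S_Z)\,,\qquad S_Z:=\frac{2\pi}{k}\oint d\vphi\,dg\,.
\end{equation}
This proves (\ref{main0}). The Lagrangian enters only through the single momentum $H_{01}$.

Since $d\vphi\,dg=-d(d\vphi\,g)$, the quantity $S_Z$ is an integral over an arbitrarily thin tube around $Z$. It vanishes if $\vphi$ is globally defined, as for the $S^1$ direction of a black ring. For a spherical horizon in four dimensions,
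\begin{equation}\label{SZ4}
S_Z=\frac{4\pi^2}{k}\,\big[g(0)-g(\pi)\big]\,.
\end{equation}

\section{Improved boundary term}

The boundary term is not unique \cite{wald}. One may add an exact form $dY$ to $\Theta$. Moreover, (\ref{dB}) determines $\delta B$ only up to an exact form $d\mu$. The second freedom has no effect on smooth symmetries, but it matters here, because the vectors (\ref{xi}) are singular on $Z$. In this section we use both.

\subsection{Corner and axis terms}

Every geometry in the phase space has a preferred timelike 2-plane at each point, spanned by $e_0$ and $e_1$. With its help we define
\begin{subequations}\label{Ymu}
\begin{align}
Y(\delta)&:=-\tfrac12\,\vth^B\,\big(\delta e^A\inn H_{AB}\big)\,,\label{Y}\\
\mu(\xi,\delta)&:=-(\xi\inn\vth_A)\,\delta\vth^A\,\big(e_1\inn e_0\inn H_{01}\big)\,.\label{mu}
\end{align}
\end{subequations}
The improved boundary term is
\begin{equation}\label{Bimp}
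\delta B^{\rm imp}(\xi):=\delta B(\xi)+\Delta+d\mu\,,\qquad
\Delta:=\delta\big(Y(\Lie_\xi)\big)-\Lie_\xi Y(\delta)\,.
\end{equation}
It satisfies (\ref{dB}) with $\Theta$ replaced by $\Theta+dY$. The term $\Delta$ vanishes when $\Lie_\xi\Phi=0$, and $d\mu$ integrates to zero when $\xi$ and $\delta\vth$ are smooth. The charges of exact symmetries and the first law (\ref{first}) are therefore unchanged.

In four dimensions, $Y$ can be replaced by a fully Lorentz covariant form that gives the same charges, see appendix A. In GR that form reduces to the De Paoli--Speziale term, which converts the tetrad symplectic potential into the metric one \cite{dps}.

\prg{Corner term.} On the background, $\rho e_0=r^{-1}\pd_t+K$ and $\rho e_1=-X$. Hence
\[
[\xi_\eps,e_1]=0\,,\qquad
\rho\,[\xi_\eps,e_0]=\eps'\,(\rho e_0-K-km)+k\eps''\rho e_1\,.
\]
We insert this and (\ref{H01}) into (\ref{Y}). Every term containing $g$ has either a factor $\s^1\s^1$ or a factor $\s^0$, and so vanishes on $\Sigma$. What remains is
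\[
Y(\Lie_{\xi_\eps})=\eps'\,y\,,\qquad y:=\tfrac12\,\s^1\,(K+km)\inn h\,.
\]
The form $Y$ is covariant and linear in the variation, and $\delta_\eta$ does not act on $\xi_\eps$. Therefore
\begin{equation}\label{Delta}
\Delta=\Lie_{\xi_\eta}Y(\Lie_{\xi_\eps})-\Lie_{\xi_\eps}Y(\Lie_{\xi_\eta})
+Y(\Lie_{[\xi_\eps,\xi_\eta]})\,.
\end{equation}
Now apply (\ref{lie}) to $y$. The terms proportional to $y$ cancel, since $\eta\eps''-\eps\eta''+(\eps\eta'-\eta\eps')'=0$. The terms with $m\inn y$ are proportional to $\eps'\eta'$ and cancel as well. Using (\ref{avg}), we are left with
\begin{equation}\label{Deltares}
\Delta=(\eps'\eta''-\eta'\eps'')\,d\vphi\,(X\inn y)=-k\,(\eps'\eta''-\eta'\eps'')\,h\,.
\end{equation}

\prg{Axis term.} We have $\xi_\eps\inn\vth^0=0$, $\xi_\eps\inn\vth^1=-\rho\eps'$ and $\delta_\eta\vth^1=-\rho\eta''d\vphi$. Since $e_1\inn e_0\inn H_{01}=\hat g/\rho^2$, we find on $\Sigma$
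\begin{equation}\label{mures}
\mu=\eps'\eta''\,d\vphi\,g\,,\qquad d\mu=-\eps'\eta''\,d\vphi\,dg\,.
\end{equation}
By (\ref{key}), this cancels the $g$-dependent part of (\ref{BW}) point by point.

\subsection{Central charge and black hole entropy}

Neither (\ref{Deltares}) nor (\ref{mures}) depends on the function $s(\vphi)$. Their integrals are
\[
\oint\Delta=\frac{kS}{2\pi^2}\int_0^{2\pi}\!\eps'\eta''d\vphi\,,\qquad
\oint d\mu=-\frac{kS_Z}{4\pi^2}\int_0^{2\pi}\!\eps'\eta''d\vphi\,.
\]
Both have the form of the last term in (\ref{dG}). For any constants $x_1$ and $x_2$, the boundary term $\delta B+x_1\Delta+x_2\,d\mu$ therefore leads to the integrable charges (\ref{charge}) and the algebra (\ref{vir}), with $c_0$ replaced by
\begin{equation}\label{cxx}
c(x_1,x_2)=\frac{6k}{\pi}\,\big[(2x_1-1)\,S+(1-x_2)\,S_Z\big]\,.
\end{equation}
Setting $x_1=x_2=1$ gives our main result.

\medskip\noindent\emph{For every Lagrangian of section 2.1 and every background of section 2.2, the boundary term (\ref{Bimp}) defines finite, conserved and exactly integrable charges on the orbit $\Phi_F$. They obey the Virasoro algebra with central charge}
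\begin{equation}\label{c}
c=\frac{6k}{\pi}\,S=-12k\oint_{S_H}H_{01}\,.
\end{equation}
\emph{At the temperature (\ref{TL}), Cardy's formula gives the gravitational entropy,}
\begin{equation}\label{cardy}
S_{\rm Cardy}:=\frac{\pi^2}{3}\,c\,T_L=S\,.
\end{equation}

No other constants $x_1,x_2$ work in all theories, even if one asks only that $S_{\rm Cardy}$ obey the first law (\ref{first}). In GR we have $S_Z=0$, which forces $x_1=1$. In the five-dimensional example of section 6.3, $S_Z$ varies with $J$, which forces $x_2=1$.

\section{Applications}

\subsection{Extremal Kerr black hole}

For the Riemannian solution of \cite{cr1}, the Lagrangian contains a curvature squared term with coupling $b_1$, and $k=1$, $J=16\pi a_0r_+^2$. With $z=\cos\theta$, the momentum $H_{01}$ given there corresponds to
\[
h=-4\Big[a_0r_+^2+2b_1\frac{1-3z^2}{(1+z^2)^3}\Big]\sin\theta\,d\theta\,d\vphi\,,\qquad
g=4b_1\frac{z(3-z^2)}{(1+z^2)^2}\,.
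\]
The fraction in $h$ is the derivative of $z/(1+z^2)^2$. Equations (\ref{SJ}), (\ref{SZ4}) and (\ref{c0}) then give
\begin{equation}
S=2\pi J+16\pi^2b_1\,,\qquad S_Z=16\pi^2b_1\,,\qquad c_0=-12J\,.
\end{equation}
The cancellation of $b_1$ observed in \cite{cr1} is thus a cancellation between $S$ and $S_Z$. With this $c_0$, the central term in (\ref{algebra}) is
\[
-4a_0r_+^2\int_0^{2\pi}(\eps'\eta''-\eta'\eps'')\,d\vphi\,,
\]
exactly as computed in \cite{cr1}.

For $\eps=e^{in\vphi}$ and $\eta=e^{-in\vphi}$, however, this expression equals $+iJn^3$. By (\ref{vir}), it corresponds to the central charge $-12J$, whereas \cite{cr1} quotes $+12J$. The sign is not a convention, since the redefinition $L_n\to-L_{-n}$ reverses $L_0$ together with $c$. The improved term gives $c=12J+96\pi b_1$. For $b_1=0$ this is the value found in \cite{guica}, and the remainder reproduces the constant in Wald's entropy.

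\subsection{Extremal Kerr-AdS black holes with torsion}

Many vacuum solutions of quadratic PG in four dimensions obey a double duality relation \cite{zhytnikov}, under which
\begin{equation}\label{dd}
H_{ij}=-2A_0\,\hd(\vth_i\vth_j)-\gamma\,\ve_{ijkl}R^{kl}
\end{equation}
with constant $A_0$ and $\gamma$. We work with the Lagrangian $L+\frac\gamma4\ve_{ijkl}R^{ij}R^{kl}$. It has the same field equations as $L$, and its momentum lacks the last term of (\ref{dd}).

Appendix B shows that the torsion then drops out of $\delta B$ identically. It is absent from $Y$ and $\mu$ as well. The form $\delta B^{\rm imp}$ is therefore that of GR with $a_0$ replaced by $A_0$. \emph{No symmetry or regularity of the torsion is needed for this.} The same mechanism explains why the teleparallel calculation of \cite{cr1} agrees with the Riemannian one. There, $H_{ij}$ is the multiplier of the constraint $R^{ij}=0$, and it can be chosen as $-2a_0\hd(\vth_i\vth_j)$.

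Consider the extremal Kerr-AdS metric with AdS radius $\ell$, and put $\lambda=1/\ell^2$ and $\Xi=1-\lambda a^2$. Its near horizon data are \cite{cr2}
\[
a^2=r_+^2\frac{1+3\lambda r_+^2}{1-\lambda r_+^2}\,,\qquad
V=\frac{1+6\lambda r_+^2-3\lambda^2r_+^4}{1-\lambda r_+^2}\,,\qquad
k=\frac{2a\,\Xi\,r_+}{V(r_+^2+a^2)}\,,
\]
and the horizon area is $4\pi(r_+^2+a^2)/\Xi$. Equations (\ref{c}) and (\ref{cardy}) give
\begin{equation}\label{kads}
c=16\pi A_0\,\frac{12\,a\,r_+}{V}\,,\qquad
S_{\rm Cardy}=16\pi A_0\,\frac{\pi(r_+^2+a^2)}{\Xi}\,.
\end{equation}
This result applies to two solutions with dynamical torsion.

\prg{The solution of Cvetkovi\'c and Rakonjac.} The near horizon geometry of \cite{cr2} satisfies (\ref{dd}) by construction, with $A_0=a_0-\chi$ in the notation of that paper. Its central charge and conformal entropy are given by (\ref{kads}).

\prg{The solution of Baekler et al.} For the black hole of \cite{baekler} one has \cite{bcads}
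\[
R^{ij}={}^{(4)}\!R^{ij}+\lambda\vth^i\vth^j\,,\qquad
H_{ij}=-2(a_0-\lambda b_6)\hd(\vth_i\vth_j)+2b_4\,\hd\big({}^{(4)}\!R_{ij}\big)\,,
\]
and the couplings obey $a_1=a_0-\lambda(b_4+b_6)$. Since $\hd({}^{(4)}\!R_{ij})=-\frac12\ve_{ijkl}\,{}^{(4)}\!R^{kl}$, this is (\ref{dd}) with $A_0=a_1$ and $\gamma=b_4$.

Under the near horizon scaling of the extremal solution, the torsion diverges while the tetrad converges smoothly to (\ref{tetrad}) \cite{cr2}. At every finite value of the scaling parameter, $\delta B^{\rm imp}$ is a local expression in the tetrad and its variation alone. It therefore has a finite pointwise limit, although the torsion does not. The charges defined by this limit give (\ref{kads}) with $A_0=a_1$. This is the extremal value of the entropy found in \cite{bcads} at nonzero temperature.

\subsection{Gauss-Bonnet gravity}

Finally, consider the Lagrangian $(R+\alpha\,{\rm GB})/16\pi$ studied by Liu and L\"u \cite{liulu}. Their backgrounds are extremal Kerr in $D=4$, and the black hole with two equal angular momenta in $D=5$. The horizon of the latter is a squashed 3-sphere with radius $r_+$ and squashing parameter $W_+$. In appendix C we find
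\begin{equation}\label{GB}
S_Z=4\pi\alpha\quad(D=4)\,,\qquad S_Z=4\pi^2\alpha\,r_+W_+^{3/2}\quad(D=5)\,.
\end{equation}
These are exactly the discrepancies in equations (42) and (57) of \cite{liulu}. More precisely, the entropy obtained there by the method of \cite{acott} is $S+S_Z$, which corresponds to $c(1,0)$ in (\ref{cxx}). The entropy obtained there from the field equations alone is $S-S_Z$, which corresponds to $-c_0$. Those calculations use the metric formalism, so they provide an independent check of our expression for $S_Z$.

The five-dimensional discrepancy is thus an axis term too. The horizon is homogeneous, but the angle $\vphi$ that enters the generators is singular on a circle. In both dimensions, the term $d\mu$ removes the discrepancy.

\section{Concluding remarks}

We obtained the near horizon Virasoro charges of PG in closed form, without specifying the Lagrangian. The identity (\ref{key}) expresses the central charge through the momentum $H_{01}$. It shows that the canonical boundary term misses the entropy by a sign and by an axis contribution. With the improvement (\ref{Bimp}), the conformal and gravitational entropies agree in all these theories, including Riemannian higher curvature theories.

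The result has definite limits. As in \cite{acott,chss}, the boundary term is selected within its standard ambiguities. The coefficient of the corner term is fixed by the metric formulation of GR, and that of the axis term by the first law. We have not derived the axis term from a variational principle. Our phase space is the Virasoro orbit of a background, rather than the set of all fields with given fall-off. Cardy's formula is assumed, as is usual in this approach, and no dual theory is constructed. Outside section 6.2, the $SO(2,1)$ invariance of the torsion and matter fields is an assumption. Chern-Simons terms, and gauge potentials that are invariant only up to gauge transformations, require a separate treatment.

\appendix

\section{Lorentz covariant corner term in four dimensions}

Let $f^{ij}:=e^j\inn\delta\vth^i$, $H_{ij|kl}:=e_l\inn e_k\inn H_{ij}$ and $\mathcal H_{jl}:=\eta^{ik}H_{ij|kl}$. Define
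\begin{equation}\label{Ycov}
Y_{\rm cov}:=f^{ij}N_{ij}\,,\qquad
N_{ij}:=\tfrac12\big(H_{jk|il}-\tfrac12H_{kl|ij}+\eta_{ik}\mathcal H_{(jl)}\big)\vth^k\vth^l\,.
\end{equation}
In GR, $H_{ij|kl}$ is proportional to $\ve_{ijkl}$. Then $Y_{\rm cov}=\frac12f^{ij}H_{ij}$, which is the De Paoli--Speziale form. We now show that $Y_{\rm cov}$ leads to (\ref{Deltares}) on every background.

For $\vth^3=b\,(d\vphi-k\s^0)$ and $\delta=\Lie_{\xi_\eps}$, the nonzero components of $f$ are
\[
f^{00}=f^{33}=-\eps'\,,\quad f^{30}=\frac{2kb}{\rho}\,\eps'\,,\quad
f^{10}=-k\eps''\,,\quad f^{13}=\frac{\rho}{b}\,\eps''\,.
\]
Hence $Y_{\rm cov}=\eps'y_1+\eps''y_2$, with
\[
y_1=\frac{2kb}{\rho}N_{30}-N_{00}-N_{33}\,,\qquad y_2=\frac\rho bN_{13}-kN_{10}\,.
\]
Put $\tau_n:=d\vphi\,(X\inn y_n)$. On the surface $r=e^{s(\vphi)}$ we have $y_n=d\vphi\,(m\inn y_n)-s'\tau_n$. Equations (\ref{lie}) and (\ref{Delta}) then give
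\begin{equation}
\Delta=(\eps'\eta''-\eta'\eps'')\,(\tau_1-s'\tau_2)\,.
\end{equation}
Only the $\vth^1\vth^2$ components of $N_{ij}$ enter $\tau_n$. They are
\[
N_{ij|12}=\tfrac12\big(H_{j1|i2}-H_{j2|i1}-H_{12|ij}
+\eta_{i1}\mathcal H_{(j2)}-\eta_{i2}\mathcal H_{(j1)}\big)\,.
\]

By (\ref{boost}), the tensor $H_{ij|kl}$ is boost invariant. Its components with an odd number of indices in $\{0,1\}$ therefore vanish, so $N_{00|12}=N_{33|12}=N_{10|12}=0$. Its mixed components have the form $H_{Aa|Bb}=p_{ab}\,\eta_{AB}+q_{ab}\,\ve_{AB}$ with $\ve_{01}=1$. In particular, $\mathcal H_{(23)}=p_{23}+p_{32}$. It follows that
\begin{align*}
N_{30|12}&=\tfrac12\big(-H_{01|23}+q_{23}-q_{23}\big)=-\tfrac12H_{01|23}\,,\\
N_{13|12}&=\tfrac12\big(p_{32}+p_{23}-\mathcal H_{(23)}\big)=0\,.
\end{align*}
Using $X\inn\vth^1=-\rho$, we get $\tau_1=-kh$ and $\tau_2=0$, which is (\ref{Deltares}).

\section{Elimination of torsion from the boundary term}

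Consider four-dimensional vacuum solutions with $H_{ij}=-2A_0\hd(\vth_i\vth_j)$, and variations among them at fixed $A_0$. Let $\tilde\om$ be the Riemannian connection. Define a 3-form $\Lambda$ and 2-forms $H^\circ_i$ by
\[
\Lambda:=\tfrac12(\om-\tilde\om)^{ij}H_{ij}\,,\qquad
\delta\Lambda=\tfrac12\,\delta(\om-\tilde\om)^{ij}H_{ij}+\delta\vth^iH^\circ_i\,.
\]
Lorentz invariance of $\Lambda$, and the relation $\tilde\nabla H_{ij}=0$, give respectively
\[
\tfrac12[\lambda,\om-\tilde\om]^{ij}H_{ij}+(\lambda\vth)^iH_i^\circ=0\,,\qquad
d\big(\tfrac12\lambda^{ij}H_{ij}\big)+\tfrac12[\lambda,\tilde\om]^{ij}H_{ij}=0\,.
\]
Subtracting both from (\ref{gauss}), we find that $G_i:=H_i-H_i^\circ$ obeys $\vth_iG_j=\vth_jG_i$.

This forces $G_i=0$. With no sums implied, we have $\vth_j\vth_iG_j=0$ for all $i$, so $G_j=\vth_jw_j$ for some 1-forms $w_j$. Then $\vth_i\vth_j(w_i+w_j)=0$, so the $l$-th component of $w_i+w_j$ vanishes whenever $i,j,l$ are distinct. Three indices differ from $l$, so the $l$-th component of each $w_i$ with $i\neq l$ vanishes. Hence $H_i=H_i^\circ$, and
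\[
\Theta=\tfrac12\,\delta\tilde\om^{ij}H_{ij}+\delta\Lambda\,,\qquad
Q(\xi)=\tfrac12(\xi\inn\tilde\om^{ij})H_{ij}+\xi\inn\Lambda\,.
\]
The form $\Lambda$ cancels in $\delta Q-\xi\inn\Theta$, leaving
\begin{equation}
\delta B(\xi)=\tfrac12(\xi\inn\tilde\om^{ij})\,\delta H_{ij}
+\tfrac12\,\delta\tilde\om^{ij}\,(\xi\inn H_{ij})\,.
\end{equation}
This is the boundary term of GR with coupling $A_0$.

\section{Axis contribution in Gauss-Bonnet gravity}

In the normalization of \cite{liulu}, the relevant momentum is
\[
H_{01}=-\frac1{8\pi}\big(\vth^2\cdots\vth^{D-1}+2\alpha\,\mathcal R\big)\,,
\]
where $\mathcal R=2R^2{}_3$ for $D=4$, and $\mathcal R=2(R^2{}_3\,\vth^4+{\rm cyclic})$ for $D=5$. For the tetrad (\ref{tetrad}) we have $\om^a{}_b=\hat\varpi^a{}_b$, where $\varpi$ is the Levi-Civita connection of $S_H$. By (\ref{hat}), the coefficient of $\s^0\s^1$ in $R^a{}_b$ is $K\inn\varpi^a{}_b$, plus a term from $\om^a{}_A\om^A{}_b$ proportional to $K^{[a}\pd^{b]}\rho$. The latter vanishes wherever $K=0$ or $d\rho=0$.

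\prg{Four dimensions.} Use proper length along the meridians, denoting the derivative by a dot. Then $\varpi^2{}_3=-\dot b\,d\vphi$, with $\dot b=1$ at the north pole and $\dot b=-1$ at the south pole. At the poles $g=\alpha k\dot b/2\pi$, so (\ref{SZ4}) gives $S_Z=4\pi\alpha$.

\prg{Five dimensions.} Here $\rho$ is constant and $K=km$, where $m$ is the Hopf vector. Let $n^2,n^3$ be a coframe on the base 2-sphere, of radius $r_+/2$, and let $n^4$ point along the fibre. The horizon metric of \cite{liulu} has
\[
m\inn n^4=b=r_+\sqrt{W_+}\,,\qquad dn^4=\mathcal F\,n^2n^3\,,\qquad \mathcal F^2=\frac{4W_+}{r_+^2}\,,
\]
and its volume is $2\pi^2r_+^3\sqrt{W_+}$. The only independent nonzero component of $K\inn\varpi^a{}_b$ is $K\inn\varpi^2{}_3=-\frac12kb\mathcal F$. Therefore
\[
g=\frac{\alpha kb\mathcal F}{4\pi}\,n^4\,,\qquad
d\vphi\,dg=\frac{\alpha k\mathcal F^2}{4\pi}\,n^2n^3n^4\,.
\]
The second equation uses only $m(\vphi)=1$, so it does not depend on where the axis is placed. Integration gives $S_Z=4\pi^2\alpha\,r_+W_+^{3/2}$, as stated in (\ref{GB}).

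\end{document}
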